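\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand\m{\mathrm{m}}
\renewcommand{\d}{{\mathrm d}}

\begin{document}

\title[An elementary proof of the Bertin--Zudilin identity]{On the Mahler measure of Bosman's family:\\ an elementary proof of the Bertin--Zudilin identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bertin and Zudilin related the Mahler measures of a family of genus~2 curves to those of a family of elliptic curves. We derive their identity from Jensen's formula and two substitutions in a real double integral, each linear in the variable being replaced. The argument also extends the identity to the parameter interval $-1<k<0$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s-intro}

Boyd's numerical study \cite{Boy98} of the logarithmic Mahler measure
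$$
\m(P)=\int_0^1\!\!\int_0^1\log|P(e^{2\pi i\alpha},e^{2\pi i\beta})|\,\d\alpha\,\d\beta
$$
predicts that, for many polynomials $P$, it is a rational multiple of an $L$-value $L'(E,0)$ of an elliptic curve~$E$. Two of his families are
\begin{align*}
P_k(x,y)&=(x+1)y^2+(x^2+kx+1)y+(x^2+x),
\\
Q_k(X,Y)&=Y^2+(X^4+kX^3+2kX^2+kX+1)Y+X^4.
\end{align*}
For generic $k$ they define curves of genus 1 and 2, respectively. The second family is the subject of Bosman's thesis \cite{Bos04}, where $\m(Q_k)$ is evaluated for $k=-1,2,8$. Bertin and Zudilin \cite{BZ16} connected the two families as follows, and so transferred to $Q_k$ evaluations known for $P_k$ from \cite{Mel19,RV99,RZ12}.

\begin{theorem}[Bertin--Zudilin]
\label{th1}
Let $k$ be real. Then
$$
\m(Q_k)=\begin{cases}
2\m(P_{2-k}) & \text{if $0\le k\le4$}, \\
\phantom2\m(P_{2-k}) & \text{if $k\le-1$}.
\end{cases}
$$
\end{theorem}

We know of two earlier proofs. The one in \cite{BZ16} differentiates both sides in~$k$. It identifies the derivatives by means of a Picard--Fuchs equation, hypergeometric transformations and a formula from \cite{RZ12}, and then determines the constants of integration. The one by Lal\'\i n and Wu \cite{LW19} continues Bosman's work on the regulator. It combines Bloch's theorem on the elliptic dilogarithm with divisor computations, and compares the cycles of integration through an isogeny of degree~2. Both methods have since been applied to a related identity, in \cite{RiZ21} and \cite{YLT22} respectively.

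The proof given here works with one value of $k$ at a time, endpoints included, and involves no elliptic integrals, differential equations or regulators. Its only tools are the change of order in a double integral with positive integrand, and Jensen's formula
\begin{equation}
\int_0^1\log|ce^{2\pi i\beta}-r|\,\d\beta=\log\max\{|c|,|r|\}.
\label{jensen}
\end{equation}
We express both Mahler measures through the zeros of the same quadratic polynomial
\begin{equation}
F_w(r)=r^2+(w-k)r+w, \qquad 0<w<4.
\label{F}
\end{equation}
The two cases of Theorem~\ref{th1} then correspond to two positions of these zeros relative to the segment $[-1,0]$. Our second substitution was suggested by the isogeny of Lal\'\i n and Wu, as explained in Section~\ref{s-concl}.

The same formulae give information about the values of $k$ not covered in \cite{BZ16,LW19}. This supplement is not needed for Theorem~\ref{th1}.

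\begin{theorem}
\label{th2}
For $-1<k<0$ we have $\m(Q_k)=\m(P_{2-k})$, so that this equality holds for all $k\le0$. For $k>4$ we have $\m(Q_k)<2\m(P_{2-k})$.
\end{theorem}

Throughout, $k$ is real and integrals over sets are unoriented. When $x$ is uniformly distributed on the unit circle, each of the quantities $|1\pm x|^2=2\pm(x+1/x)$ has the distribution
$$
\d\mu(w)=\frac{\d w}{\pi\sqrt{w(4-w)}}, \qquad 0<w<4.
$$
In particular, $\int_0^4\log w\,\d\mu(w)=0$ by \eqref{jensen}.

\section{The genus 2 family}
\label{s-Q}

\begin{lemma}
\label{lem1}
For every real $k$,
\begin{equation}
\m(Q_k)=\frac1\pi\iint\frac{\d r\,\d s}{\sqrt{rs(4+4r-rs)}},
\label{double}
\end{equation}
the integral being taken over the set of $(r,s)\in\mathbb R^2$ such that
\begin{equation}
0<s<4, \qquad r(r+s-k)<0, \qquad rs(4+4r-rs)>0.
\label{domain}
\end{equation}
\end{lemma}

\begin{proof}
As in \cite[Section~2]{BZ16}, we first replace $Y$ by $X^2Y$, which preserves the Mahler measure. With $s=2-X-1/X$ we have
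$$
\frac{Q_k(X,X^2Y)}{X^4}=Y^2+BY+1, \qquad\text{where}\quad B=2+(4-s)(k-s).
$$
Fix $X\ne\pm1$ on the unit circle, so that $0<s<4$ and $B$ is real. By \eqref{jensen}, the mean of $\log|Y^2+BY+1|$ over $|Y|=1$ is zero if $|B|\le2$, and otherwise equals
$$
\log\frac{|B|+\sqrt{B^2-4}}2=\int_2^{|B|}\frac{\d t}{\sqrt{t^2-4}}.
$$
In all cases it is the integral of $1/\sqrt{t^2-4}$ over those $t$ between $2$ and $B$ for which $t^2>4$. Integrating this mean against $\d\mu(s)$ gives $\m(Q_k)$.

In the inner integral put $t=2+(4-s)r$. Then $t$ lies between $2$ and $B$ exactly when $r$ lies between $0$ and $k-s$, that is, when $r(r+s-k)<0$. Moreover, $t^2-4=(4-s)r(4+4r-rs)$. Hence $t^2>4$ becomes the last condition in \eqref{domain}, and
\[
\frac{\d t}{\sqrt{t^2-4}}\cdot\frac{\d s}{\pi\sqrt{s(4-s)}}
=\frac{\d r\,\d s}{\pi\sqrt{rs(4+4r-rs)}}.
\qedhere
\]
\end{proof}

\section{The elliptic family}
\label{s-P}

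Let $r_1=r_1(w)$ and $r_2=r_2(w)$ be the complex zeros of the polynomial \eqref{F}, numbered so that $|r_1|\ge|r_2|$. Their product is~$w$.

\begin{lemma}
\label{lem2}
For every real $k$,
$$
\m(P_{2-k})=\int_0^4\log|r_1|\,\d\mu(w)=\frac12\int_0^4\log\Bigl|\frac{r_1}{r_2}\Bigr|\,\d\mu(w).
$$
\end{lemma}

\begin{proof}
Fix $x\ne\pm1$ on the unit circle, and put $c=1+1/x$ and $w=|c|^2=(x+1)^2/x$. Then
$$
\frac cx\,P_{2-k}(x,y)=c^2y^2+(w-k)cy+w=(cy-r_1)(cy-r_2).
$$
From $r_1r_2=|c|^2$ we get $|r_2|\le|c|\le|r_1|$. By \eqref{jensen}, the mean of $\log|P_{2-k}(x,y)|$ over $|y|=1$ is therefore $\log|r_1|+\log|c|-\log|c|=\log|r_1|$. Averaging over $x$ gives the first equality. The second holds because $|r_1/r_2|=|r_1|^2/w$ and $\int_0^4\log w\,\d\mu(w)=0$.
\end{proof}

\section{Comparison}
\label{s-comp}

Let $I_w=\{r\in\mathbb R:F_w(r)<0\}$. This is the open interval between $r_1$ and $r_2$ if they are real and distinct. Otherwise $I_w$ is empty and $|r_1|=|r_2|$.

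\begin{lemma}
\label{lem3}
For $k\le4$,
$$
\m(Q_k)=\int_0^4\lambda(w)\,\d\mu(w), \qquad\text{where}\quad
\lambda(w)=\int_{I_w\setminus[-1,0]}\frac{\d r}{|r|}.
$$
\end{lemma}

\begin{proof}
The integrand in \eqref{double} is positive, so we may integrate in either order. For fixed $r\ne0,-1$ substitute
\begin{equation}
s=\frac{1+r}r\,w.
\label{subst}
\end{equation}
Then
$$
r(r+s-k)=F_w(r), \qquad rs(4+4r-rs)=(1+r)^2w(4-w),
$$
and consequently
\begin{equation}
\frac{\d r\,\d s}{\pi\sqrt{rs(4+4r-rs)}}=\frac{\d r}{|r|}\,\d\mu(w).
\label{area}
\end{equation}
The last two conditions in \eqref{domain} become $r\in I_w$ and $0<w<4$. Given these, $s>0$ means that $r\notin[-1,0]$. The remaining condition $s<4$ is then automatic: if $r<-1$, then $s<w<4$ by \eqref{subst}; if $r>0$, then $r(r+s-k)<0$ gives $s<k\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Let $0<w<4$. If $k\ge0$, then for all $r\le0$ we have $F_w(r)\ge r^2+wr+w>0$, because $w^2<4w$. Thus $I_w$ is either empty or the interval $(r_2,r_1)$ with $r_2>0$. In both cases
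\begin{equation}
\lambda(w)=\log|r_1/r_2| \qquad\text{for}\quad k\ge0.
\label{plus}
\end{equation}
If $k\le-1$, then $F_w(-1)=k+1\le0$ and $F_w(0)=w>0$, so the zeros are real and $r_1\le-1\le r_2<0$. Thus $I_w\setminus[-1,0]=(r_1,-1)$, and
\begin{equation}
\lambda(w)=\log|r_1| \qquad\text{for}\quad k\le-1.
\label{minus}
\end{equation}
Integrate \eqref{plus} and \eqref{minus} against $\d\mu(w)$ and apply Lemmas~\ref{lem2} and~\ref{lem3}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
Let $k>4$. By \eqref{area}, \eqref{plus} and Lemma~\ref{lem2}, the right-hand side of \eqref{double} becomes $2\m(P_{2-k})$ if the condition $s<4$ is dropped from \eqref{domain}. Dropping it adds to the domain an open set, namely that of the points with $4<s<k-r$ and $0<r<4/(s-4)$, which is nonempty. Hence $\m(Q_k)<2\m(P_{2-k})$.

Now let $-1<k<0$. Put $a=\sqrt{k+1}\in(0,1)$ and $w_\pm=(1\pm a)^2\in(0,4)$, and allow $w$ to be complex. We have
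\begin{equation}
F_w(z-1)=z^2-(1+a^2-w)z+a^2.
\label{shift}
\end{equation}
The zeros of \eqref{shift} have product $a^2$, and they lie on the circle $|z|=a$ exactly when $w\in[w_-,w_+]$. For all other $w$, therefore, $F_w$ has exactly one zero $\rho(w)$ in the disc $|r+1|<a$. This zero is simple, hence holomorphic in $w$, and it tends to $-1$ as $w\to\infty$. It does not vanish, because $a<1$.

For $0<|x|<1$ the point $2+x+1/x$ lies outside $[0,4]$. It follows that
$$
h(x)=\log|\rho(2+x+1/x)|, \qquad h(0)=0,
$$
is harmonic in the unit disc. For $w\in[w_-,w_+]$ both zeros of $F_w$ have modulus $\sqrt w$. Setting $|\rho(w)|=\sqrt w$ there makes $h$ continuous on the closed disc, and the mean value property gives
\begin{equation}
\int_0^4\log|\rho(w)|\,\d\mu(w)=0.
\label{mean}
\end{equation}

For $0<w<4$ the coefficients of $F_w$ are positive, so its real zeros are negative. Together with \eqref{shift}, this leaves three possibilities:
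\begin{itemize}
\item if $w<w_-$, then $-1<r_1<r_2<0$, so $\rho=r_1$ and $\lambda=0$;
\item if $w_-\le w\le w_+$, then $I_w$ is empty, $|\rho|=|r_1|$ and $\lambda=0$;
\item if $w>w_+$, then $r_1<r_2<-1$, so $\rho=r_2$ and $\lambda=\log|r_1/r_2|$.
\end{itemize}
In each of them $\lambda=\log|r_1|-\log|\rho|$. Lemmas~\ref{lem2} and~\ref{lem3} and equation \eqref{mean} now give $\m(Q_k)=\m(P_{2-k})$.
\end{proof}

\section{Conclusion}
\label{s-concl}

In the double integral \eqref{double}, the parameter $k$ enters only through the boundary line $r+s=k$. Differentiation in $k$ leaves an integral along that line, and this is the elliptic integral studied in \cite{BZ16}. On the same line, the substitution \eqref{subst} reads
$$
w=\frac{r(k-r)}{1+r}.
$$
Up to affine changes of coordinates, this map of degree~2 is the composite of the substitutions by which Lal\'\i n and Wu compare the periods of two isogenous curves \cite[Section~3.2]{LW19}. We obtained \eqref{subst} from that composite by replacing $k$ with $r+s$. Once the parameter is eliminated in this way, the map is linear in $s$ and applies to the Mahler measures themselves, so neither their derivatives nor the regulators have to be computed.

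Liu and Qin \cite{LQ19} found numerically many further identities between the Mahler measures of families of different genus. It would be interesting to know which of them also come from a real change of variables independent of the parameter.

\end{document}
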